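\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ooh}{\tilde{\Oh}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Jump}{\mathsf{Jump}}
\newcommand{\Walk}{\mathsf{Walk}}
\newcommand{\Fix}{\mathsf{Fix}}
\DeclareMathOperator{\polylog}{polylog}

\title{Streaming regular expression search with errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular expression with $d$ unions and Kleene stars can be matched against a streaming text of length $n$ in $\Oh(d^3 \polylog n)$ space and $\Oh(n d^5 \polylog n)$ time per letter [Dudek, Gawrychowski, Gourdel, Starikovskaya, SODA 2022]. We study the approximate version of the problem, which allows $k$ mismatches or $k$ edits, and give the first streaming algorithm whose space is polynomial in $d$, $k$, and $\log n$. It uses $\Oh(d^2 (k+1)^7 \polylog n)$ space for both membership and pattern matching, and for membership it takes $d^3 (k+1)^{\Oh(1)} \polylog n$ amortised time per letter. Already for $k=0$, this saves a factor of $d$ in space and removes the factor of $n$ from the time for membership. The algorithm is randomised and correct with high probability. We complement it with a lower bound of $\Omega(d^{3/2})$ bits, which holds for $k=0$ and $n = d^{\Oh(1)}$. Hence the $\Oh(d \polylog n)$ space bound known for dictionaries and for patterns with wildcards cannot be extended to regular expressions.
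\end{abstract}

\section{Introduction}
\label{sec:intro}
Regular expression search comes in two forms. Given an expression $R$ and a text $T$, the \emph{membership} problem asks whether $T$ belongs to the language of $R$, and the \emph{pattern matching} problem asks for all positions of $T$ where a substring from this language ends. For an expression of length $m$ and a text of length $n$, Thompson's algorithm~\cite{Thompson} solves both in $\Oh(nm)$ time and $\Oh(m)$ space. Logarithmic factors can be saved, most recently by Bille and G{\o}rtz~\cite{BG26}, while a polynomial improvement would refute the Strong Exponential Time Hypothesis~\cite{BI16}. Bille and Thorup~\cite{BT10} observed that expressions often consist of a few long strings. They showed that in the time bound $m$ can essentially be replaced with the number $d$ of unions and Kleene stars.

When the text is noisy, one asks instead for a word of the language within Hamming or edit distance $k$ of the text, or of a substring of it. We call this \emph{regular expression search with $k$ errors}. Myers and Miller~\cite{MM89} solved it in $\Oh(nm)$ time. All of these algorithms keep the entire expression in memory.

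We work in the streaming model. The expression is preprocessed and then discarded, after which the text is read once, from left to right. Everything that the algorithm retains, about the expression or about the text, counts towards its space. Preprocessing is not charged. From now on $n$ is a known upper bound on $|T|$, $|R|$, and $k$, the alphabet has size $n^{\Oh(1)}$, and $d \ge 1$. The algorithms are randomised and correct with high probability.\footnote{That is, they err with probability at most $n^{-c}$, for a constant $c \ge 1$ of our choice. The notation $\Ooh$ suppresses factors polynomial in $\log n$.}

Porat and Porat~\cite{PP09} showed that a single string can be found in a stream in $\Ooh(1)$ space. For a dictionary of $d$ strings~\cite{CFPSS15,GP17} and for a string with $d$ wildcards~\cite{GKP19}, $\Ooh(d)$ space suffices. Errors have been studied for a single string, where $k$ mismatches can be handled in $\Ooh(k)$ space~\cite{CKP19} and $k$ edits in $\Ooh(k^2)$ space~\cite{BK23b} (see also~\cite{KPS21}). For a dictionary with $k$ mismatches, Gawrychowski and Starikovskaya~\cite{GS} obtained $\Ooh(kd\log^k d)$ space and a lower bound of $\Omega(kd)$ bits. Ko~\cite{Ko26} recently separated amortised from worst-case time for regular expression membership in a model with no space restriction. To our knowledge, the best small-space result for general expressions is the following.

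\begin{theorem}[Dudek, Gawrychowski, Gourdel, and Starikovskaya~\cite{DGGS22}]\label{th:dggs}
Exact membership and exact pattern matching can be solved by a randomised streaming algorithm in $\Ooh(d^3)$ space and $\Ooh(nd^5)$ time per letter.
\end{theorem}

\subsection{Our results}
Theorem~\ref{th:dggs} leaves three questions open. Can errors be allowed in small space? Can a small-space algorithm avoid spending time linear in $n$ on each letter? Can the space be brought down to $\Ooh(d)$, as in the special cases above?

We answer the first question positively, for both distances. Writing $\kappa = k+1$, our algorithm solves membership and pattern matching with $k$ errors in $\Ooh(d^2\kappa^7)$ space (Theorem~\ref{th:main}). For membership it takes $\Ooh(d^3)\kappa^{\Oh(1)}$ amortised time per letter, which answers the second question for that problem. For pattern matching it takes $\Ooh(\rho d^3)\kappa^{\Oh(1)}$ time per letter, where $\rho \le n$ is the largest exponent of a power in the text. For $k=0$, each of these bounds improves on Theorem~\ref{th:dggs}.

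The answer to the third question is negative: $\Omega(d^{3/2})$ bits are necessary, even without errors and over an alphabet of constant size (Theorem~\ref{th:lower}).

Two gaps remain. We do not determine the optimal exponent of $d$, which lies between $3/2$ and $2$, and we do not remove the factor $\rho$ for pattern matching. We have not tried to optimise the dependence on $k$.

Our starting point is the idea behind the dictionary algorithm of~\cite{GS}. There, the long edge labels of a classical search structure are replaced with distance sketches, so that an edge can be crossed in one step with all its errors counted, and periodic parts of the text are treated separately. We apply this idea to an automaton. The new difficulty is that a path may cross an unbounded number of long edges, and we cannot remember where in the text it entered them. We overcome it with recompression, which Je\.z~\cite{Jez12} introduced for exact membership in automata with compressed labels. For $k=0$ our recursion is essentially a streaming form of his.

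\section{Preliminaries}
\label{sec:prelim}
This section fixes the notation and states the properties of the two kinds of hash values that we need.

\subsection{Strings and regular expressions}
The \emph{positions} of a string $X = X[1]\ldots X[|X|]$ are the integers $0,\ldots,|X|$, and $X(a,b]$ stands for $X[a+1]\ldots X[b]$. We write $X \circ Y$ for concatenation. A \emph{power} of a nonempty string $Y$ is a string $Y^e$ made of $e \ge 1$ copies of $Y$, and $e$ is its \emph{exponent}.

Throughout, $\dist$ is either the edit distance or the Hamming distance, the latter being infinite for strings of different lengths. Both satisfy the triangle inequality and
\begin{equation}\label{eq:split}
\dist(X, Y\circ Y') = \min_{0 \le a \le |X|} \big(\dist(X(0,a],Y) + \dist(X(a,|X|],Y')\big).
\end{equation}
All distances and costs larger than $k$ are treated as $\infty$.

Let $\Lang(R)$ be the language of $R$ and let $\Sigma$ be the alphabet. In \emph{membership with $k$ errors}, we must output $\min_{W \in \Lang(R)} \dist(T,W)$ when the text ends. In \emph{pattern matching with $k$ errors}, after each letter $T[t]$ we must output the smallest distance between a suffix of $T(0,t]$ and a word of $\Lang(R)$. By~\eqref{eq:split}, this is the distance from $T(0,t]$ to the language $\Sigma^*\Lang(R)$. The answer for the empty text can be precomputed, and the distance to the empty word depends only on $t$. We therefore consider nonempty texts and words only.

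The \emph{atoms} of $R$ are its maximal concatenations of letters. For example, $ab(cde|f)^*g$ has the atoms $ab$, $cde$, $f$, and $g$. There are $\Oh(d)$ atoms, and equal strings at different places in $R$ count as different atoms. Applying Glushkov's construction with atoms in place of letters gives the following.

\begin{fact}[\cite{Glushkov}]\label{fct:glushkov}
One can compute a set of \emph{first} atoms, a set of \emph{last} atoms, and a relation \emph{follows} between atoms with the following property. A nonempty word is in $\Lang(R)$ if and only if it equals $A_1 \circ \dots \circ A_r$ for some atoms such that $A_1$ is first, $A_r$ is last, and each $A_{j+1}$ follows $A_j$.
\end{fact}

\subsection{Fingerprints and sketches}
The Karp--Rabin \emph{fingerprint} of $X$ is $\varphi(X) = (|X|, \sum_i X[i]\, r^i \bmod p)$, where $p = n^{\Oh(1)}$ is a sufficiently large prime and $r$ is a random nonzero residue.

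\begin{fact}[\cite{KR87}]\label{fct:kr}
With high probability, $\varphi$ is injective on any fixed set of $n^{\Oh(1)}$ strings of length $\Oh(n)$. In $\Ooh(1)$ time one can compute any of $\varphi(X)$, $\varphi(Y)$, $\varphi(X\circ Y)$ from the other two, and $\varphi(Y^e)$ from $\varphi(Y)$.
\end{fact}

We condition on $\varphi$ being injective on the substrings of $T$, the substrings of the atoms, and their powers of length at most $n$. For distances we use independently chosen \emph{sketches}.

\begin{fact}[{\cite{CKP19} for the Hamming distance, \cite[Theorem 1.3]{BK23a} for the edit distance}]\label{fct:sketch}
Strings of length at most $n$ have randomised sketches $sk(\cdot)$ of size $\Ooh(\kappa^2)$ that support two operations in $\Ooh(\kappa^2)$ time and space. First, given $sk(X)$ and a letter $a$, one can compute $sk(X\circ a)$. Second, given $sk(X)$ and $sk(Y)$ built with the same randomness, one can compute $\dist(X,Y)$ or report that it exceeds $k$. The result is correct with high probability.
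\end{fact}

We only sketch substrings of $T$ and of the atoms, and we make $n^{\Oh(1)}$ comparisons. By the union bound we may assume that all of them are correct.

\section{The sketched automaton}
\label{sec:automaton}
We now turn $R$ into an automaton with $\Ooh(d\kappa^2)$ states whose transition labels are stored only as sketches and fingerprints. The states are selected positions of the atoms, and recompression tells us which positions to select.

\subsection{Reminder: recompression}
We use a randomised form of recompression~\cite{Jez12}, close to that of Gawrychowski et al.~\cite{GKKLS18}. The statements of this subsection are known in various forms, and we prove the versions that we need.

\begin{definition}\label{def:parsing}
Let $L = \Theta(\log n)$ be even. For each odd $i<L$, choose independently a pairwise independent function $h_i$ from fingerprints to $\{0,1\}$. For a string $X$, we define sets $B_0(X) \supseteq \dots \supseteq B_L(X)$ of \emph{level-$i$ boundaries}. The substrings between consecutive level-$i$ boundaries are the \emph{level-$i$ phrases}. The set $B_0(X)$ consists of all positions of $X$. We obtain $B_{i+1}(X)$ from $B_i(X)$ by deleting the boundary between adjacent level-$i$ phrases $U,V$ whenever
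\begin{itemize}
\item $i$ is even and $U=V$, or
\item $i$ is odd, $h_i(\varphi(U))=0$, and $h_i(\varphi(V))=1$.
\end{itemize}
\end{definition}

The positions $0$ and $|X|$ are never deleted. For odd $i$, two consecutive boundaries cannot both be deleted. Moreover, every decision depends only on the two adjacent phrases. This gives:

\begin{observation}\label{obs:parsing}
\begin{enumerate}[(a)]
\item If a level-$(i+1)$ phrase consists of more than two level-$i$ phrases, then they are all equal.
\item If $a<b$ belong to $B_i(X)$, then $B_j(X(a,b]) = \{x-a : x \in B_j(X),\ a \le x \le b\}$ for all $j \le i$.
\end{enumerate}
\end{observation}

\begin{lemma}\label{lm:depth}
For a sufficiently large $L = \Theta(\log n)$, with high probability every nonempty prefix of $T$ has exactly one level-$L$ phrase.
\end{lemma}
\begin{proof}
Fix a prefix and an odd $i$. Two adjacent level-$i$ phrases have the form $U^a$ and $V^b$ for level-$(i-1)$ phrases $U \ne V$. They are different strings, since by Observation~\ref{obs:parsing}(b) equal level-$i$ phrases split into level-$(i-1)$ phrases in the same way. As $h_i$ is independent of $B_i$, the boundary between them is deleted with probability $1/4$. The expected number of level-$L$ boundaries other than the two ends is thus at most $(3/4)^{L/2} n$. Markov's inequality and a union bound over the prefixes finish the proof.
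\end{proof}

The next lemma says that the boundaries inside an occurrence of a string hardly depend on its surroundings. It holds for every choice of $\varphi$ and the $h_i$.

\begin{lemma}\label{lm:local}
For every string $F$ and every $i \le L$, there are sets $K_i(F) \subseteq C_i(F)$ of positions of $F$, computable from $F$, such that $|C_i(F)\setminus K_i(F)| \le 2L$ and, whenever $X(o,o+|F|] = F$,
$$K_i(F) \subseteq \{x - o : x \in B_i(X),\ o \le x \le o+|F|\} \subseteq C_i(F).$$
\end{lemma}
\begin{proof}
Let $K_0$ consist of all positions of $F$. To obtain $K_{i+1}$, cut $F$ at $K_i$, apply the deletion rule of level $i$ to the elements of $K_i$ other than its minimum and maximum, and then drop the minimum and the maximum. Let $C_i$ be $K_i$ together with the minima and maxima of the nonempty sets $K_j$, $j<i$. Then $|C_i \setminus K_i| \le 2i$.

Denote the middle set of the statement by $S_i$. We show by induction that $K_i \subseteq S_i \subseteq C_i$ and that consecutive elements of $K_i$ are consecutive in $S_i$. This is clear for $i=0$. An element of $K_i$ other than its minimum and maximum has the same neighbours in $K_i$ and in $S_i$, so it belongs to $S_{i+1}$ exactly when it belongs to $K_{i+1}$. Hence $S_{i+1}$ and $K_{i+1}$ coincide strictly between $\min K_i$ and $\max K_i$. All remaining elements of $S_i$ belong to $C_{i+1}$.
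\end{proof}

\subsection{Randomised implementation of the automaton}
Set $\Lambda = 8\kappa(L+1)$. We will see that $k$ errors disturb fewer than $\Lambda$ phrases on each level.

\begin{definition}[Explicit positions]\label{def:explicit}
For an atom $A$ and $i<L$, let $Z_i(A)$ consist of $0$, $|A|$, and the $2\Lambda$ smallest and $2\Lambda$ largest elements of $C_{i+1}(A)$. The \emph{explicit} positions of $A$ are $0$, $|A|$, and, for every $i<L$ and $z \in Z_i(A)$, the $2\Lambda$ largest elements of $C_i(A) \cap [0,z]$ and the $2\Lambda$ smallest elements of $C_i(A)\cap[z,|A|]$. If a set has fewer than $2\Lambda$ elements, we take all of them.
\end{definition}

\paragraph{Data structure.}
The automaton has an initial state $q_0$ and a state $(A,p)$ for each atom $A$ and each explicit position $p>0$ of $A$. The number of states is $N = \Oh(dL\Lambda^2) = \Ooh(d\kappa^2)$. The transitions entering $(A,p)$ are:
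\begin{itemize}
\item one labelled $A(p',p]$ from each state $(A,p')$ with $p'<p$;
\item one labelled $A(0,p]$ from each state $(A',|A'|)$ such that $A$ follows $A'$, and from $q_0$ if $A$ is first.
\end{itemize}
The final states are $(A,|A|)$ for the last atoms $A$, and also $q_0$ if $\Lang(R)$ contains the empty word. By Fact~\ref{fct:glushkov}, the automaton accepts $\Lang(R)$. For pattern matching we add a \emph{free loop} at $q_0$ for every letter, so that it accepts $\Sigma^*\Lang(R)$. Free loops are not stored.

We keep the sets and the relation of Fact~\ref{fct:glushkov}, together with the fingerprint and the sketch of every substring between two explicit positions of an atom. This takes $\Ooh(d^2+d\kappa^6)$ space.

\paragraph{Queries.}
We work with $N\times N$ matrices indexed by states, with entries in $\{0,\ldots,k,\infty\}$, and write $\otimes$ for the $(\min,+)$ product. Let $\Jump(X)[u,v]$ be the distance from $X$ to the label of the transition from $u$ to $v$, or $\infty$ if there is none. For pattern matching we set $\Jump(X)[q_0,q_0]=0$. Given $sk(X)$, this matrix can be computed in $\Ooh(N^2\kappa^2)$ time.

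A matrix $M$ is \emph{sound for $X$} if, for every finite entry $M[u,v]$, some path from $u$ to $v$ has a label within distance $M[u,v]$ of $X$. From~\eqref{eq:split} and the triangle inequality we get:

\begin{observation}\label{obs:sound}
The matrix $\Jump(X)$ is sound for $X$, and so is any entrywise minimum of matrices that are sound for $X$. If $M$ is sound for $X$ and $M'$ is sound for $X'$, then $M\otimes M'$ is sound for $X\circ X'$, and $c+M'$ is sound for $X$ whenever $c \ge \dist(X,X')$.
\end{observation}

\section{Algorithm}
\label{sec:algorithm}
Our main result is the following.

\begin{theorem}\label{th:main}
For both the Hamming and the edit distance, membership and pattern matching with $k$ errors can be solved by a randomised streaming algorithm in $\Ooh(d^2\kappa^7)$ space. The algorithm spends $\Ooh(\rho d^3)\kappa^{\Oh(1)}$ time on each letter, where $\rho\le n$ is the largest exponent of a power occurring in $T$. For membership, it also runs in $\Ooh(d^3)\kappa^{\Oh(1)}$ amortised time per letter. With high probability, all its answers are correct and these time bounds hold.
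\end{theorem}

\subsection{Outline of the algorithm}
Call a nonempty string \emph{$i$-short} if it has fewer than $\Lambda$ level-$i$ phrases. For every $i$-short string $X$ we define a sound matrix $D_i(X)$, by recursion on $i$. The answer is read from $D_L(T)$.

The matrices need not contain all the true distances between states. It is enough that they follow one optimal alignment of $T$ with a word $W$ of the language. On each level, almost all boundaries of $T$ are aligned with boundaries of $W$, and a window of fewer than $\Lambda$ phrases can step over the exceptions. At an aligned boundary that we need, the path for $W$ is either at a state of the automaton or in the middle of a long power. In the first case we multiply matrices. Long powers, in $T$ or in $W$, are reduced to finding a walk of a prescribed length in a small graph.

Section~\ref{sec:tool} solves the walk problem. Section~\ref{sec:matrices} defines the matrices, Section~\ref{sec:correct} proves that they give the right answer, and Section~\ref{sec:stream} maintains them in a stream.

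\subsection{Tool: Walks of a given length}
\label{sec:tool}
The problem below, without costs, also arises in~\cite{DGGS22}. As in that paper, we extract one coefficient of a polynomial that we evaluate but never store, following Lokshtanov and Nederlof~\cite{LN10} and Bringmann~\cite{Bri17}. We use the identity of Kane~\cite{Kane} modulo a random prime, as Jin, Vyas, and Williams~\cite{JVW21} did for subset sum.

\begin{lemma}\label{lm:walk}
Consider a directed multigraph with $N$ vertices and $s$ edges, $N+s = n^{\Oh(1)}$, where each edge has a positive integer length and a cost in $\{0,\ldots,k\}$. Given $1 \le e \le 2n$, we can compute for all $u,v$ the smallest cost, if it is at most $k$, of a walk from $u$ to $v$ of length exactly $e$. This takes $\Ooh(e(N^3\kappa^2+s))$ time and $\Ooh(N^2\kappa)$ extra space, and succeeds with high probability.
\end{lemma}
\begin{proof}
Let $S_j[u,v]$ be the sum of the monomials $z^{\mathrm{length}}w^{\mathrm{cost}}$ over the edges from $u$ to $v$ of length less than $2^j$. Using ordinary matrix products over $\mathbb{Z}[z,w]$, define
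$$P_0 = I, \qquad P_j = P_{j-1}(I+S_j)P_{j-1}.$$
All coefficients are nonnegative, and a monomial $z^aw^c$ of $P_j[u,v]$ comes from a walk of length $a$ and cost $c$. Conversely, every walk of length $a<2^j$ contributes to $P_j$. Indeed, if it is nonempty, it has an edge such that the parts before and after this edge both have length at most $a/2<2^{j-1}$. So for $J=\lfloor\log e\rfloor+1$, it suffices to decide which of the coefficients of $z^ew^c$, $c\le k$, in $P_J$ are nonzero.

By induction, the degree of $P_j$ in $z$ is at most $j2^j$. If $\sigma_j$ is the sum of all coefficients of all entries of $P_j$, then $\sigma_0=N$ and $(N+s)\sigma_j \le ((N+s)\sigma_{j-1})^2$. Hence $\sigma_J\le (N+s)^{4e}$, and a nonzero coefficient has at most $4e\log(N+s)$ prime factors. Choose $H=\Theta(e\log^2 n)$ so that $H > J2^J+1$ and $[H,2H]$ contains at least $8e\log(N+s)$ primes. A random prime $p$ from this range divides a given nonzero coefficient with probability at most $1/2$.

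The sum of $z^a$ over $z\in\mathbb{F}_p^*$ is $-1$ if $p-1$ divides $a$, and $0$ otherwise. Therefore the coefficient of $z^e$ in $P_J$ is congruent to $-\sum_{z\in\mathbb{F}_p^*} z^{-e}P_J(z,w)$ modulo $p$. We add up this sum term by term in the ring $\mathbb{F}_p[w]/(w^{k+1})$. Each term is computed from the recurrence in $\Ooh(N^3\kappa^2+s)$ time with a constant number of matrices in memory. Repeating with $\Oh(\log n)$ independent primes detects all nonzero coefficients with high probability.
\end{proof}

\subsection{Matrices of short strings}
\label{sec:matrices}
\paragraph{Level zero.}
Let $X$ be $0$-short, that is, $0<|X|<\Lambda$. Consider the graph whose vertices are the pairs $(a,u)$ of a position of $X$ and a state. For all $a\le b$, it has an edge from $(a,u)$ to $(b,v)$ of weight $\Jump(X(a,b])[u,v]$. We let $D_0(X)[u,v]$ be the distance from $(0,u)$ to $(|X|,v)$ in this graph.

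\paragraph{Higher levels.}
Let $X$ be $(i+1)$-short. A boundary $a\in B_i(X)$ is \emph{deep} if the $\Lambda$ level-$i$ phrases before it and the $\Lambda$ level-$i$ phrases after it exist and all lie in one level-$(i+1)$ phrase. By Observation~\ref{obs:parsing}(a) these phrases are copies of one string, which we call a \emph{root} of $X$. The other boundaries of $B_i(X)$ are \emph{marked}.

There are fewer than $\Lambda$ roots and $\Oh(\Lambda^2)$ marked boundaries, and $0$ and $|X|$ are marked. For every root $Y$ and $1\le j<\Lambda$, the string $Y^j$ occurs between two marked boundaries that are $j$ phrases apart. In particular, it is $i$-short.

For a root $Y$ and $e\ge1$ we define two quantities. The first measures the cost of reading $Y^e$ in the automaton, and the second the cost of turning a part of $X$ into $Y^e$.
\begin{itemize}
\item Form a multigraph on the states as follows. For $1 \le j<\Lambda$, each finite entry $D_i(Y^j)[u,v]$ gives an edge from $u$ to $v$ of length $j$, with this entry as its cost. Each stored transition whose label is $Y^j$, for any $j \ge 1$, gives an edge of length $j$ and cost $0$. Let $\Walk_Y(e)[u,v]$ be the smallest cost of a walk of length $e$ from $u$ to $v$.
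\item For marked $a<b$, let $\Fix_Y(a,b,e)$ be the minimum of $\sum_{s=1}^r \dist(X(a_{s-1},a_s],Y^{e_s})$. It is taken over marked boundaries $a=a_0<\dots<a_r=b$ and positive integers $e_1+\dots+e_r=e$ such that, for each $s$, either $e_s<\Lambda$ or $X(a_{s-1},a_s]$ is a power of $Y$.
\end{itemize}
For marked $a<b$, let $E(a,b)$ be the entrywise minimum of the following matrices:
\begin{enumerate}[(I)]
\item $\Jump(X(a,b])$;
\item $D_i(X(a,b])$, if $a$ and $b$ are fewer than $\Lambda$ level-$i$ phrases apart;
\item $\Fix_Y(a,b,e)+\Walk_Y(e)$, for all roots $Y$ and all $e \ge 1$.
\end{enumerate}
Finally, $D_{i+1}(X)$ is the entrywise minimum of $E(a_0,a_1)\otimes\dots\otimes E(a_{r-1},a_r)$ over all sequences of marked boundaries $0=a_0<\dots<a_r=|X|$. Note that $D_i(X)$ depends only on the string $X$, and not on where it occurs.

\begin{lemma}\label{lm:sound}
For every $i$-short string $X$, the matrix $D_i(X)$ is sound for $X$.
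\end{lemma}
\begin{proof}
We use induction on $i$ and Observation~\ref{obs:sound}. Only (III) needs a comment. The matrix $\Walk_Y(e)$ is sound for $Y^e$, and $\Fix_Y(a,b,e)\ge\dist(X(a,b],Y^e)$ by~\eqref{eq:split}. Hence their sum is sound for $X(a,b]$.
\end{proof}

\begin{lemma}\label{lm:compute}
Let $X$ be an $(i+1)$-short substring of $T$. Suppose that we are given $B_{i+1}(X)$, the marked boundaries with their ranks in $B_i(X)$, the fingerprints and sketches of the substrings between marked boundaries, and the matrices in (II). Then $D_{i+1}(X)$ can be computed with high probability in $\Ooh(d^2\kappa^6)$ extra space and $\Ooh(\min(|X|,\rho)\cdot d^3)\kappa^{\Oh(1)}$ time. The same bounds hold for $D_0(X)$, given the sketches of all substrings of $X$.
\end{lemma}
\begin{proof}
For $D_0(X)$ we run the Floyd--Warshall algorithm on $\Oh(\Lambda N)$ vertices.

For $D_{i+1}(X)$, we find the roots from the ranks and start with $\Fix_Y$. Each admissible term $\dist(X(a_{s-1},a_s],Y^{e_s})$ can be evaluated. If $e_s<\Lambda$, we have both sketches. Otherwise we use fingerprints to test whether $X(a_{s-1},a_s]=Y^j$ for some $j$. If so, the edit distance is $|j-e_s|\cdot|Y|$, and the Hamming distance is $0$ for $j=e_s$ and $\infty$ otherwise. A finite value $\Fix_Y(a,b,e)$ requires $e|Y|$ to differ from $b-a$ by at most $k$, which leaves at most $2k+1$ exponents for each $Y,a,b$. Dynamic programming therefore finds all finite values in $\Oh(\Lambda^6)$ space and $\Lambda^{\Oh(1)}$ time.

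Every exponent with a finite value satisfies $e\le|X|+k$. It is also a sum of $\Oh(\Lambda^2)$ terms $e_s\le\Lambda+\rho+k$. Thus $e\le\min(|X|,\rho)\cdot\Lambda^{\Oh(1)}$. The multigraph for $Y$ has at most $\Lambda N^2$ edges, and we build it from the given matrices and the fingerprints of the labels. Lemma~\ref{lm:walk} then gives $\Walk_Y(e)$.

We process the marked boundaries from left to right, and store for each $b$ the minimum of the products over sequences that end at $b$. The matrices $E(a,b)$ are computed one at a time. In total we store $\Oh(\Lambda^2)$ matrices and perform $\Lambda^{\Oh(1)}$ matrix products and calls to Lemma~\ref{lm:walk}.
\end{proof}

\subsection{Following an optimal alignment}
\label{sec:correct}
In this subsection $T$ is any nonempty string, and $W$ is a nonempty word accepted by the automaton with $\dist(T,W)\le k$.

An accepting path cuts $W$ into \emph{occurrences} of atoms. We treat a letter read by a free loop as an atom of length one. A position $y$ of $W$ is \emph{explicit} if it is an explicit position of an occurrence containing it, and \emph{implicit} otherwise. Thus an implicit position lies strictly inside a unique occurrence. For an explicit $y$, let $q(y)$ be the corresponding state. Here $q(0)=q_0$, and where two occurrences meet we take the state that ends the first one. If $y<y'$ are explicit and lie in one occurrence, there is a transition from $q(y)$ to $q(y')$ labelled $W(y,y']$.

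Fix an optimal alignment. It decomposes the two strings as
$$T=F_0\circ G_1\circ F_1\circ\dots\circ G_h\circ F_h, \qquad W=F_0\circ G'_1\circ F_1\circ\dots\circ G'_h\circ F_h,$$
where $h=\dist(T,W)$, each pair $(G_j,G'_j)$ is one error, and $|G_j|,|G'_j|\le1$. A \emph{point} is either $(0,0)$, or $(|T|,|W|)$, or a pair $(x,y)$ of positions of $T$ and $W$ at the same offset strictly inside the same $F_j$. The points form a sequence that is strictly increasing in both coordinates.

A point $(x,y)$ is a \emph{level-$i$ point} if $x\in B_i(T)$ and $y\in B_i(W)$. Two consecutive level-$i$ points $(x,y)$ and $(x',y')$ bound a \emph{level-$i$ gap}. Its \emph{$T$-side} is $T(x,x']$, its \emph{$W$-side} is $W(y,y']$, and its \emph{cost} is the number of errors in it. The gap is \emph{regular} if its cost is zero and each side is a single level-$i$ phrase. The two sides of a regular gap are equal.

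\begin{lemma}\label{lm:gaps}
For each $i \le L$, the irregular level-$i$ gaps together contain fewer than $\Lambda$ level-$i$ phrases of $T$ and fewer than $\Lambda$ level-$i$ phrases of $W$. In particular, both sides of every level-$i$ gap are $i$-short.
\end{lemma}
\begin{proof}
Every position of $T$ or $W$ lies in some $F_j$, possibly at one of its ends. By Lemma~\ref{lm:local}, each element of $K_i(F_j)$ strictly inside $F_j$ gives a level-$i$ point, and $F_j$ contains at most $2L+2$ other level-$i$ boundaries of either string. So each string has at most $\Delta=2\kappa(L+1)$ level-$i$ boundaries strictly inside gaps. An irregular gap contains such a boundary or an error, so there are at most $2\Delta+k$ irregular gaps. They contain at most $3\Delta+k<4\Delta=\Lambda$ phrases of either string.
\end{proof}

The next lemma explains the choice made in Definition~\ref{def:explicit}.

\begin{lemma}\label{lm:implicit}
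Consider a level-$(i+1)$ gap whose $W$-side does not lie in one occurrence, and let $y\in B_i(W)$ be an implicit position in this gap. Then the $\Lambda$ level-$i$ phrases before $y$ and the $\Lambda$ level-$i$ phrases after $y$ exist, are equal, and lie in the occurrence containing $y$.
\end{lemma}
\begin{proof}
Let $W(\alpha,\beta]=A$ be the occurrence containing $y$. Let $z^-$ be the largest element of $B_{i+1}(W)\cup\{\alpha\}$ that is at most $y$, and let $z^+$ be the smallest element of $B_{i+1}(W)\cup\{\beta\}$ that is at least $y$. Both lie in the occurrence and in the gap, ends included.

We first show that $z-\alpha\in Z_i(A)$ for both $z\in\{z^-,z^+\}$. This is clear if $z \in \{\alpha,\beta\}$. Otherwise $z\in B_{i+1}(W)$, so $z-\alpha\in C_{i+1}(A)$. The occurrence does not cover the gap, so one of its ends lies in the gap. By Lemma~\ref{lm:gaps}, fewer than $\Lambda$ elements of $B_{i+1}(W)$ lie strictly between $z$ and this end. By Lemma~\ref{lm:local}, fewer than $\Lambda+2L$ elements of $C_{i+1}(A)$ lie strictly between the corresponding positions of $A$. Since $\Lambda+2L+1\le2\Lambda$, we get $z-\alpha\in Z_i(A)$.

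Suppose that $[z^-,y)$ or $(y,z^+]$ contains fewer than $\Lambda$ elements of $B_i(W)$. The same count, applied to $C_i(A)$, shows that $y-\alpha$ is among the $2\Lambda$ elements selected next to $z^--\alpha$ or $z^+-\alpha$. Then $y$ is explicit, a contradiction. So the $2\Lambda$ phrases around $y$ lie in $W(z^-,z^+]$, which is inside the occurrence and inside one level-$(i+1)$ phrase. They are equal by Observation~\ref{obs:parsing}(a).
\end{proof}

\begin{lemma}\label{lm:complete}
Consider a level-$i$ gap from $(x,y)$ to $(x',y')$ such that $y$ and $y'$ are explicit. Then $D_i(T(x,x'])[q(y),q(y')]$ is at most the cost of the gap.
\end{lemma}
\begin{proof}
We use induction on the level. On level zero, cut the $W$-side at the ends of the occurrences. Each part is the label of a transition. By~\eqref{eq:split}, the $T$-side splits into corresponding, possibly empty, parts whose distances to these labels sum to at most the cost. This gives the required path in the graph that defines $D_0$.

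Now consider a level-$(i+1)$ gap with $T$-side $X$. By Observation~\ref{obs:parsing}(b), we may identify the boundaries of $X$ with those of $T$ in $[x,x']$. If the $W$-side lies in one occurrence, (I) with $a=0$ and $b=|X|$ gives the claim. Assume that it does not, so that Lemma~\ref{lm:implicit} applies.

The level-$i$ points divide the gap into level-$i$ gaps, which we call \emph{subgaps}. We say that such a point is marked or deep according to its first coordinate, and explicit or implicit according to its second. By Lemmas~\ref{lm:gaps} and~\ref{lm:implicit}, the two subgaps next to an implicit point lie in the occurrence containing it. Consequently:
\begin{quote}
$(*)$ If two explicit points are separated by one or more points, all of them implicit, then the part of $W$ between them lies in one occurrence and is the label of a stored transition between their states.
\end{quote}
Call a point an \emph{anchor} if it is both marked and explicit. The two ends of the gap are anchors. Let $(a,y_a)$ and $(b,y_b)$ be consecutive anchors, let $u=q(y_a)$ and $v=q(y_b)$, and let $c$ be the number of errors between them. It suffices to show that $E(a,b)[u,v]\le c$.

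\emph{Case 1: no point lies between the anchors.} We use (II) and the induction hypothesis.

\emph{Case 2: there are points between the anchors, and all of them are marked.} As they are not anchors, they are all implicit. We use $(*)$ and (I).

\emph{Case 3: some point between the anchors is deep.} Each point $\pi$ between the anchors is deep or implicit. So, in $T$ or in $W$, it has $\Lambda$ copies of one phrase $Y_\pi$ on either side. By Lemma~\ref{lm:gaps}, these copies include the phrase of the nearest regular level-$i$ gap to the left of $\pi$, and that of the nearest one to the right. Both of these phrases thus equal $Y_\pi$. In particular, $Y_\pi$ is well defined if $\pi$ is both deep and implicit.

Let $\pi,\pi'$ be consecutive points between the anchors. If the subgap between them is regular, its phrase equals both $Y_\pi$ and $Y_{\pi'}$. Otherwise, $\pi$ and $\pi'$ have the same nearest regular gap to the right. In both cases $Y_\pi=Y_{\pi'}$. Hence all these strings equal one string $Y$, which is a root of $X$ because some point is deep.

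Every subgap $g$ between the anchors has an end that is not an anchor. We assign to $g$ a type and an exponent $1\le j_g<\Lambda$.
\begin{itemize}
\item If both ends of $g$ are explicit, then one of them is deep, so the $T$-side of $g$ is some $Y^{j_g}$. We say that $g$ has type $T$.
\item Otherwise one end is implicit, so the $W$-side of $g$ is some $Y^{j_g}$. We say that $g$ has type $W$.
\end{itemize}
Let $e=\sum_g j_g$, and write $c=c_T+c_W$, where $c_T$ and $c_W$ are the total costs of the subgaps of the two types.

We claim that $\Walk_Y(e)[u,v]\le c_T$. Split the sequence of subgaps at the explicit points. A part with one subgap $g$ has type $T$. By the induction hypothesis, $D_i(Y^{j_g})$ provides an edge of length $j_g$ whose cost is at most that of $g$. A longer part consists of subgaps of type $W$. By $(*)$, it corresponds to a stored transition labelled by a power of $Y$, and hence to an edge of cost $0$ whose length is the sum of the exponents in the part. These edges form the required walk.

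We also claim that $\Fix_Y(a,b,e)\le c_W$. This time split the sequence at the marked points, and let $e_s$ be the sum of the exponents in the $s$-th part. If the part has one subgap, then $e_s<\Lambda$. Otherwise each of its subgaps has a deep end, so its $T$-side is a power of $Y$. The split is therefore admissible. The $T$-side of a subgap $g$ of type $T$ equals $Y^{j_g}$, and for type $W$ its distance to $Y^{j_g}$ is at most the cost of $g$. By~\eqref{eq:split}, the distances of the parts sum to at most $c_W$.

By (III), $E(a,b)[u,v]\le c_W+c_T=c$.
\end{proof}

If $T$ has one level-$L$ phrase, the whole alignment is one level-$L$ gap with explicit ends. Lemmas~\ref{lm:sound} and~\ref{lm:complete} then give:

\begin{corollary}\label{cor:answer}
If $T$ has one level-$L$ phrase, then the minimum of $D_L(T)[q_0,f]$ over the final states $f$ is the smallest distance from $T$ to a nonempty accepted word, or $\infty$ if this distance exceeds $k$.
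\end{corollary}

\subsection{Streaming implementation and wrapping up}
\label{sec:stream}
\paragraph{Finding the boundaries.}
We \emph{confirm} the boundaries of each level from left to right. Position $0$ is confirmed on all levels at the start, and position $t$ is confirmed on level $0$ when $T[t]$ arrives. Whenever a position is confirmed on a level $i<L$, we consider its predecessor $z$ on this level. If $z>0$, both phrases next to $z$ are now known, so we apply the rule of Definition~\ref{def:parsing}. If $z$ survives, we confirm it on level $i+1$. By induction on $i$, the confirmed positions form an initial segment of $B_i(T)$ however the text continues.

To answer for the current prefix $T(0,t]$, we copy the memory. In the copy we confirm $t$ on the levels $1,\ldots,L$ in turn, each time processing its predecessor as above. This produces exactly the sets $B_i(T(0,t])$, using $\Oh(L^2)$ confirmations. We do this after every letter for pattern matching, and only once for membership.

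\paragraph{Stored information.}
A position is \emph{live} if, for some $i$, it is confirmed on level $i$ and
\begin{itemize}
\item it is one of the last $\Lambda+1$ positions confirmed on level $i$, or
\item it is fewer than $\Lambda$ level-$i$ phrases away from one of the last $\Lambda+1$ positions confirmed on level $i+1$.
\end{itemize}
There are $\Oh(L\Lambda^2)$ live positions. A position $x \le t$ that is not live never becomes live again. Indeed, on each level $i$ where $x$ is confirmed, so are its next $\Lambda+1$ successors. Membership in $B_{i+1}$ has therefore been decided for $x$ and for every boundary fewer than $\Lambda$ phrases away from it.

We store the following, and discard an item as soon as one of its positions stops being live:
\begin{enumerate}
\item for each live $x$, its rank on each level where it is confirmed, $\varphi(T(0,x])$, and $sk(T(x,t])$;
\item for each pair of live positions $x<x'$, the sketch $sk(T(x,x'])$, which is copied from item 1 when $x'$ arrives;
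\item for each level $i$ and each pair of live positions $x<x'$ that are confirmed on level $i$ and fewer than $\Lambda$ level-$i$ phrases apart, the matrix $D_i(T(x,x'])$.
\end{enumerate}

\paragraph{Computing the matrices.}
When $x'$ is confirmed on level $i$, and before its predecessor is processed, we compute $D_i(T(x,x'])$ for each of the at most $\Lambda-1$ nearest preceding level-$i$ boundaries $x$. For $i=0$, all positions in $[x,x']$ are live. For $i>0$, each marked boundary of $T(x,x']$ is fewer than $\Lambda$ level-$(i-1)$ phrases away from a level-$i$ boundary in $[x,x']$, so it is live. These positions have been live ever since they arrived. All inputs of Lemma~\ref{lm:compute} are therefore available.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lm:depth}, the predecessor of $t$ on level $L$ in the copy is $0$. We thus obtain $D_L(T(0,t])$, and Corollary~\ref{cor:answer} gives the answer. The only sources of error are Facts~\ref{fct:kr} and~\ref{fct:sketch} and Lemmas~\ref{lm:depth} and~\ref{lm:walk}. They are used $n^{\Oh(1)}$ times, so all answers are correct with high probability.

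Items 1 and 2 take $\Ooh(\Lambda^4\kappa^2)=\Ooh(\kappa^6)$ space. Item 3 consists of $\Oh(L^2\Lambda^3)$ matrices with $N^2=\Ooh(d^2\kappa^4)$ entries each, for a total of $\Ooh(d^2\kappa^7)$. This dominates the space of the automaton and the working space of Lemma~\ref{lm:compute}.

One letter, together with the answer for the current prefix, causes $\Oh(L^2\Lambda)$ calls to Lemma~\ref{lm:compute}. These take $\Ooh(\rho d^3)\kappa^{\Oh(1)}$ time, which also covers updating the sketches and copying the memory. For membership, each letter belongs to at most $\Lambda^2$ of the substrings processed on each level. Their total length is thus $\Oh(L\Lambda^2|T|)$, and the total time is $\Ooh(|T|\,d^3)\kappa^{\Oh(1)}$.
\end{proof}

\section{Space lower bound}
\label{sec:lower}
Finally, we prove that space nearly linear in $d$ is not enough, even for $k=0$. In an instance of set intersection of size $\ell$, Alice and Bob each hold a subset of an $\ell$-element set and must decide whether the subsets intersect. We use the following strong direct product theorem.

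\begin{theorem}[{Klauck~\cite[Theorem 3]{Klauck10}}]\label{th:klauck}
There are constants $\alpha,\beta>0$ such that every public-coin protocol that solves $r$ instances of set intersection of size $\ell$ with at most $\beta r\ell$ bits of communication has worst-case success probability at most $2^{-\alpha r}$.
\end{theorem}

Our text repeats a string $Q$ that encodes the inputs of both players, and each repetition forces the algorithm to know the answers to new instances. The expression also depends on both inputs, so neither player can run the preprocessing. The players instead guess the memory of the algorithm, as in the time--space and communication--space trade-offs of~\cite{BC82,KSW07,Klauck10}.

\begin{theorem}\label{th:lower}
Consider a streaming algorithm for exact membership or exact pattern matching, for expressions with at most $d$ unions and Kleene stars, that gives each answer correctly with probability at least $1-1/n$. It must use $\Omega(d^{3/2})$ bits of space, even for $n=d^6$ and an alphabet of ten letters.
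\end{theorem}
\begin{proof}
Let $\ell=\lfloor\sqrt{d/31}\rfloor$ and $h=\ell^2$. The indices $i,j,w$ range over $\{0,\ldots,h-1\}$, and the \emph{group} of $w$ is $\gamma(w)=\lfloor w/\ell\rfloor$. Alice holds a Boolean $h\times h$ matrix $A$ and Bob holds a Boolean $h \times h$ matrix $B$. For each $j$ and each $0\le g<\ell$, instance $(j,g)$ asks whether $A[j,w]=B[w,j]=1$ for some $w$ in group $g$. These are $\ell^3$ instances of set intersection of size $\ell$, on disjoint parts of the input.

Let $Q_A$ be the concatenation of the strings $\mathtt{a}1^i\mathtt{b}1^w\mathtt{c}$ over all $(i,w)$ with $A[i,w]=1$. Let $Q_B$ be the concatenation of the strings $\mathtt{x}1^w\mathtt{y}1^j\mathtt{z}$ over all $(w,j)$ with $B[w,j]=1$. Set $Q=Q_A\,Q_B\,\#$ and $G=(\mathtt{a}|\mathtt{b}|\mathtt{c}|\mathtt{x}|\mathtt{y}|\mathtt{z}|1)^*$. The expression is $R=@\,R_1R_2R_3$, where
$$R_1=\bigcup_i Q^{\ell i}\,G\,\mathtt{a}1^i\mathtt{b},\qquad
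R_2=\bigcup_w 1^w\mathtt{c}\,G\,\#\,Q^{\gamma(w)}\,G\,\mathtt{x}1^w\mathtt{y},\qquad
R_3=\bigcup_j 1^j\mathtt{z}\,G\,\#\,Q^{\ell(h-j)}\,\$\,1^j,$$
and all powers are written out. It has $3(h-1)+7\cdot 4h\le d$ unions and stars. Let $t_0=\ell h+2$ and $T_{j,g}=@\,Q^{t_0+g}\,\$\,1^j$. Since $|Q|=\Oh(h^3)$, the expression and these texts have length $\Oh(h^{5.5})$, which is at most $n$ for large $d$.

We claim that $T_{j,g}\in\Lang(R)$ if and only if instance $(j,g)$ is positive. Suppose that $T_{j,g}$ matches using the branches $i$, $w$, and $j'$ of $R_1$, $R_2$, and $R_3$. The letter $\$$ occurs once, so $j'=j$. The text contains $\mathtt{a}1^i\mathtt{b}1^w\mathtt{c}$ and $\mathtt{x}1^w\mathtt{y}1^j\mathtt{z}$, so $A[i,w]=B[w,j]=1$. Counting the letters $\#$ gives
$$\ell h+2+g=\ell i+1+\gamma(w)+1+\ell(h-j),$$
that is, $g-\gamma(w)=\ell(i-j)$. As $|g-\gamma(w)|<\ell$, we get $i=j$ and $\gamma(w)=g$. Conversely, let $w$ witness instance $(j,g)$. Then $Q$ matches both $G\,\mathtt{a}1^j\mathtt{b}1^w\mathtt{c}\,G\,\#$ and $G\,\mathtt{x}1^w\mathtt{y}1^j\mathtt{z}\,G\,\#$. Hence $T_{j,g}=@\,Q^{\ell j}\,Q\,Q^{g}\,Q\,Q^{\ell(h-j)}\,\$\,1^j$ matches $R$. The letter $@$ occurs only at the start of $T_{j,g}$, so pattern matching has the same answer at the last position.

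Suppose that the algorithm uses $S$ bits. With their public coins, the players choose a uniformly random $S$-bit string and treat it as the memory after preprocessing $R$ and reading $@\,Q^{t_0}$. For $g=0,\ldots,\ell-1$ they do the following. For every $j$, Bob continues a copy of the current memory on $\$1^j$ and records the output as the answer to instance $(j,g)$. He then sends the current memory to Alice, who continues it on $Q_A$ and returns it, and Bob continues it on $Q_B\,\#$. At the end Bob sends all answers to Alice. The communication is at most $2\ell S+\ell^3$ bits.

If the initial memory were produced by a real run, all $\ell^3$ answers would be correct with probability at least $1-\ell^3/n\ge1/2$. So for every input, some initial memory gives success probability at least $1/2$, and the players choose it with probability $2^{-S}$. The protocol thus succeeds with probability at least $2^{-S-1}$. By Theorem~\ref{th:klauck}, either $2\ell S+\ell^3>\beta\ell^4$ or $S+1\ge\alpha\ell^3$. In both cases $S=\Omega(\ell^3)=\Omega(d^{3/2})$.
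\end{proof}

An algorithm with error probability $1/3$ can be amplified by running $\Oh(\log n)$ copies, so it needs $\Omega(d^{3/2}/\log d)$ bits. In either setting $\log n=\Oh(\log d)$, and $\Ooh(d)$ space is impossible.

\begin{thebibliography}{99}
\bibitem{BI16} A.~Backurs and P.~Indyk. Which regular expression patterns are hard to match? In \emph{FOCS}, 2016.
\bibitem{BK23a} S.~Bhattacharya and M.~Kouck\'y. Locally consistent decomposition of strings with applications to edit distance sketching. In \emph{STOC}, 2023. arXiv:2302.04475.
\bibitem{BK23b} S.~Bhattacharya and M.~Kouck\'y. Streaming $k$-edit approximate pattern matching via string decomposition. In \emph{ICALP}, 2023.
\bibitem{BG26} P.~Bille and I.~L. G{\o}rtz. Faster regular expression matching via two-dimensional tabulation. arXiv:2611.04852, 2026.
\bibitem{BT10} P.~Bille and M.~Thorup. Regular expression matching with multi-strings and intervals. In \emph{SODA}, 2010.
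\bibitem{BC82} A.~Borodin and S.~Cook. A time-space tradeoff for sorting on a general sequential model of computation. \emph{SIAM J. Comput.}, 11(2), 1982.
\bibitem{Bri17} K.~Bringmann. A near-linear pseudopolynomial time algorithm for subset sum. In \emph{SODA}, 2017.
\bibitem{CFPSS15} R.~Clifford, A.~Fontaine, E.~Porat, B.~Sach, and T.~Starikovskaya. Dictionary matching in a stream. In \emph{ESA}, 2015.
\bibitem{CKP19} R.~Clifford, T.~Kociumaka, and E.~Porat. The streaming $k$-mismatch problem. In \emph{SODA}, 2019.
\bibitem{DGGS22} B.~Dudek, P.~Gawrychowski, G.~Gourdel, and T.~Starikovskaya. Streaming regular expression membership and pattern matching. In \emph{SODA}, 2022.
\bibitem{GKKLS18} P.~Gawrychowski, A.~Karczmarz, T.~Kociumaka, J.~{\L}\k{a}cki, and P.~Sankowski. Optimal dynamic strings. In \emph{SODA}, 2018.
\bibitem{GS} P.~Gawrychowski and T.~Starikovskaya. Streaming dictionary matching with mismatches. In \emph{CPM}, 2019. Full version in \emph{Algorithmica}, 2022.
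\bibitem{Glushkov} V.~M. Glushkov. The abstract theory of automata. \emph{Russian Math. Surveys}, 16(5), 1961.
\bibitem{GKP19} S.~Golan, T.~Kopelowitz, and E.~Porat. Streaming pattern matching with $d$ wildcards. \emph{Algorithmica}, 81(5), 2019.
\bibitem{GP17} S.~Golan and E.~Porat. Real-time streaming multi-pattern search for constant alphabet. In \emph{ESA}, 2017.
\bibitem{Jez12} A.~Je\.z. Compressed membership for NFA (DFA) with compressed labels is in NP (P). In \emph{STACS}, 2012. arXiv:1110.2318.
\bibitem{JVW21} C.~Jin, N.~Vyas, and R.~Williams. Fast low-space algorithms for subset sum. In \emph{SODA}, 2021.
\bibitem{Kane} D.~M. Kane. Unary subset-sum is in logspace. arXiv:1012.1336, 2010.
\bibitem{KR87} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.}, 31(2), 1987.
\bibitem{Klauck10} H.~Klauck. A strong direct product theorem for disjointness. In \emph{STOC}, 2010. arXiv:0908.2940.
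\bibitem{KSW07} H.~Klauck, R.~\v{S}palek, and R.~de Wolf. Quantum and classical strong direct product theorems and optimal time-space tradeoffs. \emph{SIAM J. Comput.}, 36(5), 2007.
\bibitem{Ko26} Y.~K. Ko. Unconditional Boolean dynamic lower bounds from disjointness. arXiv:2610.10904, 2026.
\bibitem{KPS21} T.~Kociumaka, E.~Porat, and T.~Starikovskaya. Small-space and streaming pattern matching with $k$ edits. In \emph{FOCS}, 2021.
\bibitem{LN10} D.~Lokshtanov and J.~Nederlof. Saving space by algebraization. In \emph{STOC}, 2010.
\bibitem{MM89} E.~W. Myers and W.~Miller. Approximate matching of regular expressions. \emph{Bull. Math. Biol.}, 51(1), 1989.
\bibitem{PP09} B.~Porat and E.~Porat. Exact and approximate pattern matching in the streaming model. In \emph{FOCS}, 2009.
\bibitem{Thompson} K.~Thompson. Regular expression search algorithm. \emph{Commun. ACM}, 11(6), 1968.
\end{thebibliography}
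\end{document}
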